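# Asymptotic normality of the empirical likelihood estimator for Markov processes via least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Peng and Yu estimate the parameter of a Markov process by minimizing an empirical likelihood ratio built from the conditional characteristic function and integrated over frequencies. We give a short proof that this estimator is asymptotically normal. One least squares fit shows that the criterion is nearly a squared distance in a Hilbert space, and a second locates its minimum. Neither the Lagrange multiplier nor the estimating equations are expanded. Ergodicity replaces exponential mixing, and one derivative replaces three. The proof also allows frequencies at which the residual covariance is singular. There it uses a convex hull condition, and an example shows that the original statement fails without some such condition.

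## 1. Introduction

Consider a Markov process in $R^d$ that solves
$$
dX_t=\mu(X_t;\theta)\,dt+\sigma(X_t;\theta)\,dL_{t;\theta},\tag{1.1}
$$
with a Lévy process $L_{t;\theta}$ and an unknown $\theta\in\Theta\subset R^p$. Diffusions, jump diffusions and Lévy-driven Ornstein–Uhlenbeck processes all have this form. Many of them have an explicit conditional characteristic function (CCF) but no explicit transition density. Singleton [18], Chacko and Viceira [3] and Carrasco *et al.* [2] therefore based estimation on the CCF.

Chen, Peng and Yu [5] combined the CCF with empirical likelihood (EL). Their main result on estimation, Theorem 1 of [5], is the asymptotic normality of the resulting estimator. The proof follows Qin and Lawless [17]. It starts from an almost sure expansion of the Lagrange multiplier, uniform in frequency and parameter and with error $o(n^{-1/3})$. For this it refers to Kitamura [8] and Chen, Härdle and Li [4]. It then linearizes and solves a system consisting of one multiplier equation per frequency and an integrated score equation.

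For finitely many moment conditions, other routes are known. Newey and Smith [11] obtained rates by inserting trial multipliers. Peng and Schick [16] and Hjort, McKeague and Van Keilegom [7] worked from quadratic approximations of the criterion. The result closest to our Lemma 1 is the deterministic bound of Peng and Schick [15, Lemma 5.2], proved by locating and expanding the multiplier. Bounds of that kind also follow from self-concordance (Owen [13]). The least squares weights we use are those of Euclidean likelihood (Owen [12]). Namkoong [10] recently used them to analyse the Euclidean criterion without multipliers.

In this paper, these weights and the arithmetic–geometric mean inequality bound the EL ratio itself from both sides. The error is relative and the residuals are bounded, so uniformity over frequencies requires only a law of large numbers, with no rate. The projection argument of Pakes and Pollard [14], written out below, then finishes the proof. The uniform multiplier expansion and the coupled system both disappear.

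We obtain the conclusion of [5] for the same estimator and with the same covariance. The conditions printed in [5] do need completing, and the Appendix lists what that paper uses tacitly. In particular, its proof treats the inverse residual covariance as bounded over the frequencies. Our theorem covers that case, and also singular frequencies under a convex hull condition. The specification tests of [5] are not considered.

Section 2 defines the estimator and states the results. Section 3, which the main proof does not use, examines the singular frequencies. Conditions and proofs are in the Appendix.

## 2. Parameter estimation

Let $X_1,\dots,X_{n+1}$ be observations of (1.1) at a fixed spacing $\delta$, with true parameter $\theta_0$. Put $\psi(u,x;\theta)=E_\theta(e^{iu^TX_2}\mid X_1=x)$. For $\tau=(u,r)\in R^{2d}$, the residual is
$$
\varepsilon_t(\tau;\theta)=w(\tau;X_t)\{e^{iu^TX_{t+1}}-\psi(u,X_t;\theta)\},
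$$
where $|w|=1$ and $w(-\tau;x)=\overline{w(\tau;x)}$. We regard $\varepsilon_t$ as a vector in $R^2$. It satisfies $|\varepsilon_t|\le2$, and at $\theta_0$ it is a martingale difference sequence.

For $z_1,\dots,z_n\in R^2$, define
$$
\ell(z_1,\dots,z_n)=\inf\Big\{-2\sum_t\log(np_t):\ p_t>0,\ \sum_tp_t=1,\ \sum_tp_tz_t=0\Big\}\in[0,\infty].\tag{2.1}
$$
Let $\pi$ be a probability density supported on a compact set $S\subset R^{2d}$. The local and integrated EL ratios are
$$
\ell_n(\tau;\theta)=\ell\big(\varepsilon_1(\tau;\theta),\dots,\varepsilon_n(\tau;\theta)\big),\qquad \ell_n(\theta)=\int\ell_n(\tau;\theta)\pi(\tau)\,d\tau .
$$

We recall the Lagrange form of (2.1) from [12, Chapter 3]. If $0$ is interior to the convex hull of the $z_t$, the optimal weights are $p_t=1/\{n(1+\lambda^Tz_t)\}$. Here $\lambda$ is the unique solution of
$$
\sum_t\frac{z_t}{1+\lambda^Tz_t}=0,\qquad 1+\lambda^Tz_t>0\ \text{ for all }t.\tag{2.2}
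$$

The first lemma is deterministic. Write $x_-=\max(-x,0)$.

**Lemma 1.** *Let $z_1,\dots,z_n$ have mean $\bar z$, and put $\ell=\ell(z_1,\dots,z_n)$.*

*(i) Suppose that $B=n^{-1}\sum_tz_tz_t^T$ is invertible and $\rho=\max_t|z_t^TB^{-1}\bar z|\le1/3$. Then*
$$
|\ell-q|\le\rho q,\qquad\text{where } q=n\bar z^TB^{-1}\bar z .
$$

*(ii) If $n^{-1}\sum_t(\nu^Tz_t)_-^2\ge\kappa>0$ for every unit vector $\nu$, then $\ell\le n|\bar z|^2/\kappa$.*

Part (ii) is needed only near singular frequencies.

Fix $K>0$ and let $\Theta_n=\{\theta:|\theta-\theta_0|\le Kn^{-1/3}\}$. As in [5, Lemma 1], the estimator $\hat\theta_n$ is a minimizer of $\ell_n(\theta)$ over $\Theta_n$. Let $\Omega(\tau)=\operatorname{Var}\varepsilon_1(\tau;\theta_0)$, and let $S^\circ$ be the set of $\tau\in S$ at which $\Omega(\tau)$ is nonsingular.

**Lemma 2.** *Assume Conditions C1–C5 of the Appendix. With probability one, for all large $n$, $\ell_n(\theta)$ attains a finite minimum over $\Theta_n$, and every minimizer $\hat\theta_n$ is an interior point. At $\hat\theta_n$, equation (2.2) for the residuals has a solution $\lambda(\tau)$ for every $\tau\in S^\circ$, and*
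$$
\int\frac1n\sum_t\frac{\{\partial_\theta\varepsilon_t(\tau;\hat\theta_n)\}^T\lambda(\tau)}{1+\lambda(\tau)^T\varepsilon_t(\tau;\hat\theta_n)}\,\pi(\tau)\,d\tau=0.\tag{2.3}
$$

To describe the limit, define for $\tau\in S^\circ$
$$
g_t(\tau;\theta)=\Omega(\tau)^{-1/2}\varepsilon_t(\tau;\theta),\qquad G(\tau)=E\,\partial_\theta g_1(\tau;\theta_0).
$$
Replacing $\varepsilon_t$ by $g_t$ does not change the constraints in (2.1), so it does not change $\ell_n$. Put
$$
\Gamma=\int G^TG\,\pi\,d\tau,\qquad \xi_t=\int G(\tau)^Tg_t(\tau;\theta_0)\,\pi(\tau)\,d\tau,\qquad V=\operatorname{Var}\xi_1 .
$$

These are the matrices $\Gamma(\theta_0)$ and $V(\theta_0)$ of [5]. That paper uses the complex vector $\tilde\varepsilon_t$ formed by the residual and its conjugate, with covariance $A$. We have $g_t=N\tilde\varepsilon_t$ for an invertible matrix $N(\tau)$, and $NAN^\star=I$. Substituting $A^{-1}=N^\star N$ in the formulas of [5] gives ours.

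**Theorem 1.** *Under Conditions C1–C5,*
$$
\sqrt n(\hat\theta_n-\theta_0)=-\Gamma^{-1}n^{-1/2}\sum_{t=1}^n\xi_t+o_p(1)\ \xrightarrow{d}\ N(0,\Gamma^{-1}V\Gamma^{-1}).
$$
*If $\Omega(\tau)$ is nonsingular throughout $S$, Condition C5 follows from the others.*

## 3. Singular frequencies

The residual vanishes at $u=0$, so $\Omega$ is singular there. The conditions printed in [5] ask only that $\Omega$ be nonsingular almost everywhere. This is not enough.

**Example.** Let $dX_t=(\theta-X_t)\,dt+dL_t$ be stationary, with $L$ a standard Cauchy process. Take $w=e^{irx}$ and $\pi$ uniform on $[-1,1]^2$. With $b=e^{-\delta}$ and $c=1-b$,
$$
\psi(u,x;\theta)=\exp\{iu(bx+c\theta)-c|u|\}.
$$

Given $X_1=x$, the variable $X_{1+k}$ is Cauchy with location $\theta_0+b^k(x-\theta_0)$ and scale $1-b^k$. Its total variation distance from the stationary law is at most a constant times $b^{k/2}(1+|x-\theta_0|)^{1/2}$. This bound is integrable, so the process mixes exponentially fast.

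The model is smooth in $\theta$, and $E\varepsilon_1(\cdot;\theta)$ vanishes on $S$ only for $\theta=\theta_0$. Direct calculation gives
$$
\Omega(\tau)=\tfrac12(1-e^{-2c|u|})I,\qquad |\partial_\theta\varepsilon_t|=c|u|e^{-c|u|}.
$$
Thus $\partial_\theta g_t$ is bounded and $0<\Gamma<\infty$. Conditions C1–C4 hold, both as printed in [5] and as stated below.

However, for any fixed sample and any $\theta$,
$$
\operatorname{Re}\varepsilon_t(\tau;\theta)=c|u|+O(u^2+|ur|)\qquad\text{as }\tau\to0 .
$$
All $n$ real parts are therefore positive on a set of frequencies of positive measure, and there (2.1) has no feasible weights. Hence $\ell_n(\theta)=\infty$ for every $n$ and every $\theta$. Every point of $\Theta_n$ is a minimizer, and the conclusions of Lemma 2 and Theorem 1 fail.

With lighter tails the difficulty does not arise, even when $S$ contains the origin.

**Proposition 1.** *Assume C1 and C3, and let $w=e^{ir^Tx}$ or $w=1$. Suppose that the state space is closed, that $(X_1,X_2)$ has a Lebesgue density and that $E|X_1|^4<\infty$. Suppose also that the derivatives of $\psi$ in $(u,\theta)$ up to order three are continuous in $(u,x,\theta)$ and are $O\{(1+|x|)^3\}$, uniformly for bounded $u$ and $\theta\in U$. Then $\Omega(\tau)$ is nonsingular for $u\ne0$, and C2 and C5 hold for every compact $S$.*

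The five models simulated in [5], in their stationary regimes, satisfy these hypotheses. Each has densities, moments of all orders and a smooth CCF that is exponential-affine in $x$.

## Appendix

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, and $\|f\|^2=\int|f(\tau)|^2\pi(\tau)\,d\tau$. A bar on $\varepsilon$ or $g$ denotes the average over $t=1,\dots,n$. The conditions are as follows.

**C1.** The sequence $(X_t)$ is stationary and ergodic.

**C2 (Smoothness).** The weight $w$ is continuous in $\tau$. The CCF is continuously differentiable in $\theta$ on the ball $U$ of C3, and $D_t(\tau)=\sup_{\theta\in U}|\partial_\theta g_t(\tau;\theta)|$ satisfies $E\|D_1\|<\infty$.

**C3.** The set $\Theta$ contains a closed ball $U$ of positive radius centred at $\theta_0$.

**C4 (Invertibility).** The set $S^\circ$ has full $\pi$-measure, and $\Gamma$ is invertible.

**C5 (Convex hull).** There is a $\kappa>0$ such that, with probability one, for all large $n$,
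$$
n^{-1}\sum_t\{\nu^Tg_t(\tau;\theta)\}_-^2\ge\kappa\qquad\text{for all }|\nu|=1,\ \tau\in S^\circ,\ \theta\in\Theta_n .
$$

Compared with [5], we drop the mixing rate, the second and third derivatives, and global identification. We make explicit four things that [5] uses without listing.

- Stationarity is used there when limits of averages are computed from $(X_1,X_2)$.
- Regularity of $w$ in $\tau$ is used for convergence uniform over $S$. Both weights employed there are continuous.
- An integrable bound on the derivative controls the Taylor remainders. It is explicit in [17].
- The uniform expansion of the multiplier treats $\Omega^{-1}$ as bounded on $S$. We assume only C5, which is weaker, as shown below.

Two classical limit theorems are used.

**(E)** Averages of a stationary ergodic sequence in a separable Banach space, with integrable norm, converge almost surely to the mean [9, Section 4.2]. In a space of continuous functions on a compact metric space, this gives uniform convergence to a continuous limit.

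**(M)** If $\xi_t$ are stationary, ergodic, square integrable martingale differences in $R^p$, then $n^{-1/2}\sum_t\xi_t\to N(0,\operatorname{Var}\xi_1)$ in distribution. This is [1] with the Cramér–Wold device.

Pointwise convergence of characteristic functions to a characteristic function is locally uniform. Hence C2 makes $\varepsilon_t$ jointly continuous on $S\times U$, so (E) applies to it.

If $S^\circ=S$, then $g_t$ is also bounded and continuous. By (E), the average in C5 converges uniformly to a continuous function of $(\nu,\tau,\theta)$. This function is positive at $\theta_0$, because $\nu^Tg_1(\tau;\theta_0)$ has mean $0$ and variance $1$. Compactness gives C5, which proves the last sentence of Theorem 1.

**Proof of Lemma 1.** (i) Let $y_t=z_t^TB^{-1}\bar z$ be the fitted values in the least squares regression of the constant $1$ on $z_t$. Then
$$
\sum_t(1-y_t)z_t=0,\qquad \sum_ty_t=\sum_ty_t^2=q .
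$$
So the weights $(1-y_t)/(n-q)$ are feasible in (2.1), and
$$
\ell\le-2\sum_t\log(1-y_t)+2n\log(1-q/n)\le-2\sum_t\log(1-y_t)-2q .
$$
Conversely, any feasible weights satisfy $\sum_tp_t(1+y_t)=1$. The arithmetic–geometric mean inequality gives $\prod_tnp_t(1+y_t)\le1$, so
$$
\ell\ge2\sum_t\log(1+y_t).
$$
For $|y|\le1/3$ we have $|2\log(1+y)-2y+y^2|\le|y|^3$. Since $\sum_t|y_t|^3\le\rho q$, the two bounds yield $q-\rho q\le\ell\le q+\rho q$.

(ii) The hypothesis puts $0$ in the interior of the convex hull. Take $\lambda$ from (2.2) and use $2\log(1+x)\le2x-x_-^2$ to get
$$
\ell=2\sum_t\log(1+\lambda^Tz_t)\le n(2\lambda^T\bar z-\kappa|\lambda|^2)\le n|\bar z|^2/\kappa.\qquad\square
$$

**Proof of Lemma 2.** We work almost surely and with $n$ large. Let $B_n=n^{-1}\sum_t\varepsilon_t\varepsilon_t^T$. Applying (E) in $C(S\times U)$ and in $C(U;L^2(\pi))$ gives
$$
a_n=\sup_{S\times\Theta_n}\big(|\bar\varepsilon_n|+|B_n-\Omega|\big)\to0,\qquad b_n=\sup_{\theta\in\Theta_n}\|\partial_\theta\bar g_n(\cdot;\theta)-G\|\to0 .
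$$
Let $\omega(\tau)$ be the least eigenvalue of $\Omega(\tau)$. Put $\rho_n(\tau)=\min\{1,a_n/\omega(\tau)\}$ and $C=12(1+1/\kappa)$. We claim that on $S^\circ\times\Theta_n$,
$$
\big|\ell_n(\tau;\theta)-n|\bar g_n(\tau;\theta)|^2\big|\le C\rho_n(\tau)\,n|\bar g_n(\tau;\theta)|^2.\tag{A.1}
$$
If $\rho_n\le1/12$, then $(1-\rho_n)\Omega\preceq B_n\preceq(1+\rho_n)\Omega$ and $|\varepsilon_t^TB_n^{-1}\bar\varepsilon_n|\le4\rho_n\le1/3$. Lemma 1(i) then gives (A.1) with constant $6$. If $\rho_n>1/12$, then (A.1) follows from C5 and Lemma 1(ii), applied to the $g_t$.

Write $\theta=\theta_0+v/\sqrt n$ with $|v|\le Kn^{1/6}$. Put $Z_n=\sqrt n\,\bar g_n(\cdot;\theta_0)$ and $W=\sqrt n\,\bar g_n(\cdot;\theta)$. The mean value inequality gives $\|W-Z_n-Gv\|\le b_n|v|$. By (A.1), $\ell_n(\tau;\theta)^{1/2}$ differs from $|W(\tau)|$ by at most $C\rho_n(\tau)|W(\tau)|$. The triangle inequality in $L^2(\pi)$ now gives the central estimate
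$$
\Big|\,\ell_n(\theta_0+v/\sqrt n)^{1/2}-\|Z_n+Gv\|\,\Big|\le C\|\rho_nZ_n\|+c_n|v|,\tag{A.2}
$$
where $c_n=C\|\rho_nG\|+(C+1)b_n\to0$ by dominated convergence.

The function (2.1) is lower semicontinuous, by compactness of the simplex. So is $\ell_n(\theta)$, by Fatou's lemma. Hence a minimizer $\hat\theta_n=\theta_0+\hat v/\sqrt n$ exists. Let $\gamma>0$ be the square root of the least eigenvalue of $\Gamma$, so that $\|Gv\|\ge\gamma|v|$. Comparing $\hat v$ with $v=0$ in (A.2) gives
$$
(\gamma-c_n)|\hat v|\le2(C+1)\|Z_n\|.\tag{A.3}
$$

Martingale differences are orthogonal, so
$$
E|Z_n(\tau)|^2=2\qquad\text{for all }\tau\in S^\circ.\tag{A.4}
$$
By Doob's inequality, $P(\max_{n\le2^k}\sqrt n\|Z_n\|>2^{3k/5})\le2^{1-k/5}$. The Borel–Cantelli lemma gives $\|Z_n\|=O(n^{1/10})$. Thus $|\hat v|=o(n^{1/6})$ by (A.3), and $\hat\theta_n$ is interior.

It remains to check (2.3), which the proof of Theorem 1 does not use. By C5, the multiplier $\lambda$ of the $g_t$ exists on $S^\circ\times\Theta_n$. It satisfies $\kappa|\lambda|^2\le1$, because $(\lambda^Tg_t)_-<1$. It is continuously differentiable in $\theta$ by the implicit function theorem, and (2.2) gives
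$$
\partial_\theta\ell_n(\tau;\theta)=2n\sum_tp_t\,(\partial_\theta g_t)^T\lambda .
$$
This is bounded by the $\pi$-integrable function $2n\kappa^{-1/2}\sum_tD_t(\tau)$. We may therefore differentiate under the integral at the interior minimum. Since the multiplier of the $\varepsilon_t$ is $\Omega^{-1/2}\lambda$, the result is (2.3). $\square$

**Proof of Theorem 1.** By (A.3) and (A.4), both $\|Z_n\|$ and $\hat v$ are $O_p(1)$.

Moreover, $\|\rho_nZ_n\|=o_p(1)$. Indeed, fix $\eta>0$. With probability tending to one, $a_n\le\eta$, and then $\|\rho_nZ_n\|\le\|\min(1,\eta/\omega)Z_n\|$. By (A.4), this bound has mean square $2\int\min(1,\eta/\omega)^2\pi\,d\tau$, which tends to $0$ with $\eta$.

The least squares minimizer of $\|Z_n+Gv\|$ over $R^p$ is
$$
v_n=-\Gamma^{-1}\int G^TZ_n\,\pi\,d\tau=-\Gamma^{-1}n^{-1/2}\sum_t\xi_t .
$$
The $\xi_t$ are stationary ergodic martingale differences with $E|\xi_1|^2\le2\|G\|^2$. By (M), $v_n\to N(0,\Gamma^{-1}V\Gamma^{-1})$ in distribution.

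In particular, $|v_n|\le Kn^{1/6}$ with probability tending to one. Comparing $\hat v$ with $v_n$ in (A.2) gives
$$
\|Z_n+G\hat v\|\le\|Z_n+Gv_n\|+o_p(1).
$$
The residual $Z_n+Gv_n$ is orthogonal to every $Gv$ and has norm at most $\|Z_n\|=O_p(1)$. By Pythagoras' theorem,
$$
\gamma^2|\hat v-v_n|^2\le\|G(\hat v-v_n)\|^2=\|Z_n+G\hat v\|^2-\|Z_n+Gv_n\|^2=o_p(1).
$$
Thus $\sqrt n(\hat\theta_n-\theta_0)=v_n+o_p(1)$. $\square$

**Proof of Proposition 1.** For $w=1$, put $r=0$ throughout. Let $u\ne0$, $\phi\in[0,2\pi]$ and $m=|u|+|r|+|\sin\phi|$. As a function of $(x,y)=(X_t,X_{t+1})$, the rescaled projection $F_\theta=\operatorname{Re}(e^{i\phi}\varepsilon_t)/(m|u|)$ is
$$
F_\theta(x,y)=\alpha(x)\frac{\cos u^Ty-\operatorname{Re}\psi(u,x;\theta)}{|u|^2}-\beta(x)\frac{\sin u^Ty-\operatorname{Im}\psi(u,x;\theta)}{|u|},
$$
where
$$
\alpha(x)=|u|\cos(\phi+r^Tx)/m,\qquad \beta(x)=\sin(\phi+r^Tx)/m .
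$$
Here $|\alpha|\le1$ and $|\beta|\le1+|x|$. Also $\partial_\theta\psi$ vanishes at $u=0$, and its real part is even in $u$. Taylor's formula therefore gives a constant $C'$, independent of $(\tau,\phi,\theta)$, such that
$$
|F_{\theta_0}|\le\Phi:=C'\{1+|x|^2+|y|^2+E(|X_2|^2\mid X_1=x)\},\qquad|\partial_\theta F_\theta|\le C'(1+|x|)^4.\tag{A.5}
$$
The fourth moment assumption gives $E\Phi^2<\infty$.

Let $\mathcal K$ be the closure of the family $\{F_{\theta_0}\}$ under locally uniform convergence. We show that $\mathcal K$ is compact and that its members are nonzero almost everywhere. Given a sequence in the family, pass to a subsequence along which $\tau$, $\phi$, $u/|u|$ and $(|u|,r,\sin\phi)/m$ converge.

Along it, $\alpha$ and $\beta$ converge locally uniformly to analytic functions, which are not both identically zero. If $m\to0$, the limits are a constant and an affine function, whose coefficients are, up to sign, the limit of $(|u|,r,\sin\phi)/m$. Otherwise, a zero limit for $\beta$ forces $r\to0$ and $\sin\phi\to0$, and then $|\alpha|\to1$.

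The two fractions in $F_{\theta_0}$ also converge locally uniformly. Up to nonzero factors and added functions of $x$, their limits are
$$
\cos u_*^Ty,\ \ \sin u_*^Ty\quad\text{if }u\to u_*\ne0,\qquad\qquad(\zeta^Ty)^2,\ \ \zeta^Ty\quad\text{if }u\to0,\ u/|u|\to\zeta .
$$
So the subsequence converges, and for almost every $x$ its limit is a nonconstant analytic function of $y$. This proves both assertions about $\mathcal K$.

By (A.5), each $F\in\mathcal K$ has $EF(X_1,X_2)=0$, and $F\mapsto EF(X_1,X_2)_-$ is continuous on $\mathcal K$. This function is positive because $(X_1,X_2)$ has a density, so it is at least some $c>0$. Apply (E) in $C(\mathcal K)$, and use the derivative bound in (A.5) to pass from $\theta_0$ to $\theta\in\Theta_n$. Almost surely, for large $n$,
$$
n^{-1}\sum_tF_\theta(X_t,X_{t+1})_-\ge c/2\qquad\text{for all }\phi,\ \theta\in\Theta_n\text{ and }\tau\in S\text{ with }u\ne0.\tag{A.6}
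$$

The standard deviation $s$ of $F_{\theta_0}(X_1,X_2)$ lies between $c$ and $(E\Phi^2)^{1/2}$. Hence $\Omega(\tau)$ is nonsingular for $u\ne0$. For each unit vector $\nu$, we have $\nu^Tg_t(\tau;\theta)=F_\theta(X_t,X_{t+1})/s$ for a suitable $\phi$. Now C2 follows from (A.5), and C5 follows from (A.6) and the Cauchy–Schwarz inequality. $\square$

## References

[1] Billingsley, P. (1961). The Lindeberg–Lévy theorem for martingales. *Proc. Amer. Math. Soc.* **12** 788–792.

[2] Carrasco, M., Chernov, M., Florens, J.-P. and Ghysels, E. (2007). Efficient estimation of general dynamic models with a continuum of moment conditions. *J. Econometrics* **140** 529–573.

[3] Chacko, G. and Viceira, L.M. (2003). Spectral GMM estimation of continuous-time processes. *J. Econometrics* **116** 259–292.

[4] Chen, S.X., Härdle, W. and Li, M. (2003). An empirical likelihood goodness-of-fit test for time series. *J. R. Stat. Soc. Ser. B* **65** 663–678.

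[5] Chen, S.X., Peng, L. and Yu, C.L. (2013). Parameter estimation and model testing for Markov processes via conditional characteristic functions. *Bernoulli* **19** 228–251. arXiv:1302.0122.

[6] Grendár, M. and Špitalský, V. (2014). Multinomial and empirical likelihood under convex constraints: directions of recession, Fenchel duality, perturbations. arXiv:1408.5621. (Discusses the general phenomenon behind the Example, that the EL constraints can be infeasible for every $\theta$.)

[7] Hjort, N.L., McKeague, I.W. and Van Keilegom, I. (2018). Hybrid combinations of parametric and empirical likelihoods. *Statist. Sinica* **28**. arXiv:2602.18651.

[8] Kitamura, Y. (1997). Empirical likelihood methods with weakly dependent processes. *Ann. Statist.* **25** 2084–2102.

[9] Krengel, U. (1985). *Ergodic Theorems*. Berlin: de Gruyter.

[10] Namkoong, H. (2026). Empirical likelihood for nonsmooth functionals. arXiv:2603.27743.

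[11] Newey, W.K. and Smith, R.J. (2004). Higher order properties of GMM and generalized empirical likelihood estimators. *Econometrica* **72** 219–255.

[12] Owen, A.B. (2001). *Empirical Likelihood*. Boca Raton: Chapman & Hall/CRC.

[13] Owen, A.B. (2013). Self-concordance for empirical likelihood. *Canad. J. Statist.* **41** 387–397.

[14] Pakes, A. and Pollard, D. (1989). Simulation and the asymptotics of optimization estimators. *Econometrica* **57** 1027–1057.

[15] Peng, H. and Schick, A. (2013). Empirical likelihood approach to goodness of fit testing. *Bernoulli* **19** 954–981. arXiv:1307.5982.

[16] Peng, H. and Schick, A. (2018). Maximum empirical likelihood estimation and related topics. *Electron. J. Stat.* **12** 2962–2994.

[17] Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations. *Ann. Statist.* **22** 300–325.

[18] Singleton, K.J. (2001). Estimation of affine asset pricing models using the empirical characteristic function. *J. Econometrics* **102** 111–141.
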